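\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\FQSym{{\bf FQSym}}
\def\Sym{{\bf Sym}}
\def\QSym{{\it QSym}}
\def\PBT{{\bf PBT}}
\def\DSym{{\bf DSym}}
\def\DQSym{{\bf DQSym}}
\def\F{{\bf F}}
\def\G{{\bf G}}
\def\K{{\mathbb K}}
\def\SG{{\mathfrak S}}
\def\sL{{\sf l}}
\def\sR{{\sf r}}
\def\tr{\triangleright}

\title[Descent patterns and self-duality]
{Generalized descent patterns and self-duality\\
of Hopf algebras of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-descent classes of permutations span a Hopf algebra which is free as
an algebra. We decide whether it is also cofree or self-dual, and do the same
for every Hopf algebra defined by a nontrivial family of lattice congruences
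of the weak order. Such an algebra is self-dual exactly when it is not
contained in a $k$-descent algebra; otherwise its dual contains a copy of the
quasi-symmetric functions. The dichotomy extends to colored permutations, and
shows that the Cambrian and permutree Hopf algebras are not self-dual.
\end{abstract}

\maketitle

\section{Introduction and Background}

For $\sigma,\tau\in\SG_n$, write $\sigma\equiv_k\tau$ if any two values
differing by less than $k$ occur in the same order in $\sigma$ and in $\tau$.
For example, $2143\equiv_3 2413$. Equivalently, $\sigma^{-1}$ and $\tau^{-1}$
show the same patterns through a sliding window of width $k$. Novelli,
Reutenauer and Thibon \cite{NRT} proved that the sums over these classes span
a Hopf subalgebra $\DSym^{(k)}$ of the Hopf algebra of permutations $\FQSym$
\cite{MR,DHT}, and that this subalgebra is free.

The two ends of this chain are very different as coalgebras. The algebra
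$\DSym^{(2)}=\Sym$ of noncommutative symmetric functions has a commutative
dual, $\QSym$, whereas $\FQSym$ is cofree and self-dual \cite{MR,DHT,AS}. For
$k\ge3$, the dual $\DQSym^{(k)}$ is noncommutative. Is it free? Is it
isomorphic to $\DSym^{(k)}$?

The same questions arise for the Hopf algebras which Reading \cite{Rea1}
attached to families of lattice congruences of the weak order, and for their
colored analogs \cite{CP,PP,Pil2}. All of them are free, by a recent theorem
of Yu and Zhou \cite{YZ}. Self-duality is known in particular cases, such as
the algebra $\PBT$ of binary trees \cite{LR,Foi} and the Baxter algebra
\cite{Gir}. For the Cambrian algebra, Ch\^atel and Pilaud
\cite[Section~1.2.4]{CP} observed that the natural map to the dual is not
injective, which does not exclude other isomorphisms.

We answer these questions for a class which includes all of Reading's
nontrivial families, and the Cambrian and permutree algebras. There are only
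two possibilities (Theorem~\ref{main}): the algebra is isomorphic to a
self-dual Hopf algebra of decorated planar forests, or its dual contains
$\QSym$ and has infinite global dimension. Among Reading's algebras, the
second case occurs precisely for those contained in some $\DSym^{(k)}$. We
then describe the primitive Lie algebra of $\DQSym^{(k)}$, and deduce that in
characteristic zero no nontrivial statistic determined by the $k$-descent
pattern gives a cofree Hopf algebra (Theorem~\ref{window}).

The first half of the dichotomy applies Foissy's bidendriform theorem
\cite{Foi} in the way Giraudo \cite{Gir} did for the Baxter algebra. The main
work is in the second half.

Throughout, $\K$ is a field, of any characteristic unless otherwise stated.
Hopf algebras are graded and connected, with finite-dimensional components,
and subalgebras and duals are graded. Thus a Hopf algebra is cofree iff its
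dual is a free algebra. We use two general facts.
\begin{itemize}
\item[(F1)] A Hopf algebra is a free module over each of its Hopf subalgebras
\cite[Theorem~4.4]{MM}.
\item[(F2)] If a Hopf algebra is free as an algebra, so are its Hopf
subalgebras \cite[Theorem~A]{YZ}.
\end{itemize}

\section{Congruences, brackets and walls}

\subsection{The congruence of a language}

Let $D$ be a finite nonempty set of colors. A \emph{colored permutation} is a
permutation, written as a word, with a color attached to each value. We write
$\sigma_{|I}$ for the standardized restriction of $\sigma$ to the values in
$I$.

Let $a<c$ be adjacent letters of $\sigma$, in either order. Their
\emph{label} is the word over $D\times\{\sL,\sR\}$ which records, for
$b=a+1,\dots,c-1$, the color of $b$ and whether $b$ is to the left or to the
right of the pair. With one color, the pair $51$ in $32514$ has label
$\sL\sL\sR$. For $\beta\in D^*$ and $s\in\{\sL,\sR\}$, let $\beta^s$ be the
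label with colors $\beta$ and all sides equal to $s$.

Let $L$ be a \emph{hereditary language}, that is, a nonempty set of labels
closed under deletion of letters. Let $\equiv_L$ be the equivalence generated
by the exchanges of two adjacent letters whose label is \emph{not} in $L$.
Since $L$ contains the empty word, consecutive values are never exchanged.

With one color, the $\equiv_L$ are the $\mathcal H$-families of \cite{Rea1},
apart from the trivial one, in which each $\SG_n$ is a single class. Indeed, a
lattice congruence is generated by the exchanges along its contracted arcs
\cite{Rea2}. A family is translational when contraction depends only on the
label, and then insertional when the uncontracted labels are closed under
deletion. Here are some examples.
\begin{itemize}
\item For $k\ge2$, the words of length at most $k-2$ give $\equiv_k$
\cite[Proposition~2.2]{NRT}.
\item The languages $\sL^*$ and $\sL^*\cup\sR^*$ give $\PBT$ and the Baxter
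algebra, and $\{\varepsilon,\sL\}$ gives the algebra of sashes \cite{Law}.
The words with a bounded number of $\sR$'s give the twist algebras
\cite{Pil1}.
\item With $D=\{-,+\}$, the language $\{(-,\sL),(+,\sR)\}^*$ gives the
Cambrian algebra \cite{CP}. Adding a color allowed on both sides and a color
allowed on neither gives the permutree algebra \cite{PP}.
\end{itemize}

We call $L$ \emph{transparent} if it contains all the words $\beta^\sL$, or
all the words $\beta^\sR$, and \emph{opaque} otherwise.

Let $\sigma[S]$ be the colored word on the set $S$ whose standardization is
$\sigma$. If $(S_1,\dots,S_r)$ is an ordered partition of $[1,n]$ with
$|S_i|=|\sigma_i|$, the concatenation $\sigma_1[S_1]\cdots\sigma_r[S_r]$ is
called a \emph{placement} of $\sigma_1,\dots,\sigma_r$.

\begin{lemma}\label{compat}
For fixed $S_1,\dots,S_r$, the class of a placement depends only on the
classes of the $\sigma_i$. If $I$ is an interval, the class of $\sigma_{|I}$
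depends only on that of $\sigma$.
\end{lemma}

\begin{proof}
The label of a pair in $\sigma_i$ is a subword of the label of the
corresponding pair in the placement, so an allowed exchange remains allowed.
An exchange of two letters of $I$ has the same label in $\sigma$ and in
$\sigma_{|I}$, and the other exchanges do not change $\sigma_{|I}$.
\end{proof}

Let $A_L$ be the vector space whose basis is the set of classes. By the lemma,
placements extend multilinearly to $A_L$.

\subsection{Bracket words}

A \emph{bracket word} of size $n$ is a product of letters and of brackets
$[a,c]=ac-ca$, with $a<c$, in which each of the colored values $1,\dots,n$
occurs once. For example, $[1,3]2=132-312$. A bracket has the same label in
all the terms of the expansion. We call a bracket word \emph{admissible} if
the labels of all its brackets are in $L$. We call it \emph{connected} if for
every $i<n$, some bracket $[a,c]$ satisfies $a\le i<c$. A placement of bracket
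words is again a bracket word.

\begin{lemma}\label{chi}
A bracket word $u$ which is not admissible is zero in $A_L$. If $u$ is
admissible, there is a linear form $\chi_u$ on $A_L$ with $\chi_u(u)=\pm1$.
\end{lemma}

\begin{proof}
The first statement follows from the definition of $\equiv_L$. For the second,
we use the inversions of the join-irreducible permutation attached to an arc
\cite{Rea2}.

Fix a bracket $[a,c]$ of $u$. Let $X$ consist of $a$ and of the values between
$a$ and $c$ lying to the right of the bracket. Let $Y$ consist of $c$ and of
those lying to its left. Say that a permutation $\sigma$, colored like $u$,
\emph{passes the test} if $y$ precedes $x$ whenever $x\in X$, $y\in Y$ and
$x<y$.

Suppose that $\sigma$ passes and that such a pair $yx$ is adjacent in
$\sigma$. If $x<z<y$, then $z$ precedes $x$ when $z\in Y$, and follows $y$
when $z\in X$. So the label of $yx$ is a factor of that of the bracket, and
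$yx$ cannot be exchanged. Passing the test is therefore a property of the
class of $\sigma$.

A term of $u$ passes iff it contains $ca$ rather than $ac$. Hence exactly one
term passes the tests of all the brackets. We take for $\chi_u$ the indicator
function of the permutations which are colored like $u$ and pass all these
tests.
\end{proof}

\subsection{Walls}

The \emph{span} of a finite set $S$ of integers is the real interval
$[\min S,\max S]$. A \emph{wall} is a connected admissible bracket word $u$,
together with a set $W$ of its values, such that
\begin{itemize}
\item[(W1)] the colors of $W$, read in increasing order, form a word $\beta$
with $\beta^\sL\notin L$ and $\beta^\sR\notin L$;
\item[(W2)] in any admissible placement $u[S_1]\cdots u[S_r]$, the span of
$S_j$ is disjoint from that of $W_i$ for $i\ne j$, where $W_i$ is the image of
$W$ in $S_i$.
\end{itemize}

For example, for $\equiv_k$, the word
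\begin{equation}\label{uk}
u=[1,k]\,2\,3\cdots(k-1)
\end{equation}
is a wall with $W=\{1,\dots,k\}$, since admissibility forces each $S_i$ to be
an interval.

For the Cambrian language, take $u=[1,3]2$, with $1,2,3$ colored $-,+,-$, and
$W=\{1,2,3\}$. In an admissible placement with $i<j$, the extreme values of
$S_j$ are outside the span of $S_i$, and the middle value of $S_i$ is outside
the span of $S_j$. So the two spans are disjoint, and $u$ is a wall.

In general we obtain a wall from an extremal argument.

\begin{proposition}\label{wall}
Every opaque language has a wall.
\end{proposition}

\begin{proof}
Say that $\beta\in D^*$ is \emph{blocking} if
$(\beta')^s(\beta'')^t\notin L$ for every factorization $\beta=\beta'\beta''$
and all sides $s,t$. Since $L$ is opaque, there is a word $\alpha$ with
$\alpha^\sL,\alpha^\sR\notin L$, and then $\alpha\alpha$ is blocking. Let
$\beta$ be a shortest blocking word, and let $m\ge1$ be its length. If $m=1$,
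a single letter of color $\beta$ is a wall. So we assume that $m\ge2$.

The word $\beta_2\cdots\beta_{m-1}$ is not blocking, so some choice of sides
turns it into an element of $L$. Hence there is an admissible bracket word
$v=v'\,[1,m]\,v''$, with a single bracket, in which the value $i$ has color
$\beta_i$.

\smallskip
\emph{In an admissible placement of copies of $v$, a half-integer $x$ lies in
the spans of at most $2(m-1)$ copies.} Otherwise, three of these copies have
the same number $t\in[1,m-1]$ of values below $x$. Among the three, let $S'$
have the largest minimum and $S''$ the smallest maximum, and let $S$ be
different from both. The $t$ smallest values of $S'$ and the $m-t$ largest
values of $S''$ all lie between $\min S$ and $\max S$. Each of the copies
$S',S''$ lies on one side of the copy $S$. The label of the bracket of $S$
thus has a subword of the form $(\beta')^s(\beta'')^{s'}$ with
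$\beta'\beta''=\beta$, which is impossible.

\smallskip
Call \emph{cluster} an admissible placement of copies of $v$, one of which is
marked, such that the span $[p,q]$ of the marked copy meets the spans of all
the others. No other span is contained in $[p,q]$, since the label of the
marked bracket would then contain $\beta^\sL$ or $\beta^\sR$. So each other
span contains $p-\frac12$ or $q+\frac12$, and a cluster has at most $4m-3$
copies.

Let $u$ be a cluster with the largest possible number of copies, and let $W$
be the set of values of its marked copy. The union of the spans of its copies
is an interval, so $u$ is connected, and (W1) holds since $\beta$ is blocking.

Suppose that (W2) fails for $i\ne j$. The span of $S_j$ is the union of the
spans of the copies of $v$ in $u[S_j]$, so one of these meets the span of
$W_i$. Keep this copy and the factor $u[S_i]$, erase everything else, and
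standardize. As $L$ is hereditary, the result is admissible. It is a cluster
larger than $u$, a contradiction.
\end{proof}

Let $u$ be a wall of size $m$, and let $S_1,\dots,S_r$ be a partition of
$[1,rm]$ into sets of size $m$ with $\min S_1<\dots<\min S_r$. For an
uncolored permutation $\sigma\in\SG_r$, set
\begin{equation}
u_\sigma(S_1,\dots,S_r)=u[S_{\sigma_1}]\cdots u[S_{\sigma_r}].
\end{equation}

\begin{lemma}\label{sep}
If $\sigma\equiv_2\tau$, then
$u_\sigma(S_1,\dots,S_r)=u_\tau(S_1,\dots,S_r)$ in $A_L$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ and $\tau$ differ by the exchange of two adjacent
letters $i,j$, and that $i<h<j$ for some $h$. If neither placement is
admissible, both vanish. Otherwise, (W2) applies to the sets $S_1,\dots,S_r$.

Since $\min S_i<\min S_h$, the set $S_i$ is entirely below $W_h$. The set
$S_j$ is entirely above or entirely below $W_h$. If it were below, then $W_j$
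would lie between $\min S_h$ and $W_h$, hence in the span of $S_h$, which (W2)
forbids.

So $W_h$ separates the values of $S_i$ from those of $S_j$. Moreover, $u[S_h]$
lies on one side of the two adjacent factors $u[S_i]$ and $u[S_j]$. By (W1),
every letter of $S_i$ can be moved across every letter of $S_j$, and the two
placements agree term by term.
\end{proof}

\section{Associated Hopf algebras}

Let $\FQSym^D$ be the Hopf algebra of colored permutations \cite{NT}. In the
basis $\F_\sigma$, its product is the shifted shuffle and its coproduct is
deconcatenation followed by standardization. It is free as an algebra. In the
dual basis $\G_\sigma$, for $\sigma$ of size $n$,
\begin{equation}\label{G}
\G_\sigma\G_\tau=\sum_{(S,T)}\G_{\sigma[S]\tau[T]},
\qquad
\Delta\G_\sigma=\sum_{i=0}^n
\G_{\sigma_{|[1,i]}}\otimes\G_{\sigma_{|[i+1,n]}},
\end{equation}
the first sum being over all placements. We identify
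$\sum f(\sigma)\F_\sigma$ with the function $f$.

\subsection{Subalgebras}

By Lemma~\ref{compat}, the operations \eqref{G} pass to $A_L$. So $A_L$ is a
Hopf algebra, and its dual $H_L$, spanned by the sums of the $\F_\sigma$ over
the classes, is a Hopf subalgebra of $\FQSym^D$. It is free by (F2). For
$\equiv_k$, we have $H_L=\DSym^{(k)}$ and $A_L=\DQSym^{(k)}$.

For a graded set $E$, let $\mathcal H^E$ be the noncommutative Connes--Kreimer
Hopf algebra of planar rooted forests decorated by $E$. It is free, cofree and
self-dual, and its Hilbert series $h$ determines the generating series
$(h-1)/h^2$ of $E$. Foissy \cite{Foi} proved that, over any field, every
connected bidendriform bialgebra is isomorphic to some $\mathcal H^E$.

\begin{proposition}\label{transp}
If $L$ is transparent, then $H_L$ is isomorphic to some $\mathcal H^E$.
\end{proposition}

\begin{proof}
Suppose that $L$ contains all the $\beta^\sL$. Then the last two letters of a
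permutation are never exchanged, so the last letter is constant on classes.

The algebra $\FQSym^D$ is bidendriform \cite{Foi,NT}. On the dual side, this
structure splits the product in \eqref{G} according to which of $S,T$ contains
the largest value. It splits the coproduct according to whether the last
letter of $\sigma$ is at most $i$. Both splittings pass to $A_L$, by
Lemma~\ref{compat} and the invariance of the last letter. Hence $H_L$ is
bidendriform, and Foissy's theorem applies.

If $L$ contains all the $\beta^\sR$, reversal of words identifies $H_L$ with
the co-opposite of an algebra of the previous kind. Now $\mathcal H^E$ is
isomorphic to its opposite, by reflection of forests, hence to its
co-opposite, by the antipode.
\end{proof}

\subsection{Duality}

We regard $\QSym$ as $\DQSym^{(2)}$. Its basis elements are the $\G_\sigma$,
for uncolored $\sigma$, taken modulo $\equiv_2$. They are indexed by the
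recoil sets $\{j : j+1\text{ precedes }j\text{ in }\sigma\}$.

\begin{theorem}\label{embed}
Let $u$ be a wall of size $m$. The formula
\begin{equation}\label{Phi}
\Phi(\G_\sigma)=\sum_{\min S_1<\dots<\min S_r}u_\sigma(S_1,\dots,S_r)
\qquad(\sigma\in\SG_r)
\end{equation}
defines an injective morphism of Hopf algebras $\Phi:\QSym\to A_L$, which
multiplies degrees by $m$.
\end{theorem}

\begin{proof}
The map is well defined on $\QSym$ by Lemma~\ref{sep}. The right-hand side of
\eqref{Phi} is the sum of the placements $u[T_1]\cdots u[T_r]$ for which the
word $(\min T_1,\dots,\min T_r)$ standardizes to $\sigma$. By \eqref{G},
$\Phi$ is therefore a morphism of algebras.

Next, cut a term of \eqref{Phi} between the values $i$ and $i+1$. If some
$S_j$ has values on both sides of the cut, then so does one of its brackets,
because $u$ is connected. The two terms of this bracket have the same
restrictions, and cancel. There remain the terms in which
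$[1,i]=S_1\cup\dots\cup S_j$ for some $j$, and their sum is
$\Phi(\G_{\sigma_{|[1,j]}})\otimes\Phi(\G_{\sigma_{|[j+1,r]}})$. So $\Phi$ is
a morphism of coalgebras.

To prove injectivity, let $I_j=[(j-1)m+1,jm]$. For $R\subseteq[1,r-1]$ and a
colored permutation $\pi$ of size $rm$, set
\[
\lambda_R(\pi)=\prod_{j=1}^r\chi_u(\pi_{|I_j})
\quad\text{if }\{j : jm+1\text{ precedes }jm\text{ in }\pi\}=R,
\]
and $\lambda_R(\pi)=0$ otherwise. This function is constant on classes. Its
value on $u_\sigma(I_1,\dots,I_r)$ is $\pm1$ if $R$ is the recoil set of
$\sigma$, and $0$ otherwise.

Consider any other term of \eqref{Phi}, and the least $j$ with $S_j\ne I_j$.
The set $S_j$ contains $(j-1)m+1$ and a value larger than $jm$. Another set
$S_h$ meets $I_j$, and it also contains a value larger than $jm$. Since $u$ is
connected, there are two brackets $[a,c]$ with $a\le jm<c$, and one of them is
not $[jm,jm+1]$. Exchanging its two letters does not affect $\lambda_R$, so
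$\lambda_R$ vanishes on this term.

Up to sign, the forms $\lambda_R\circ\Phi$ are thus the coordinate forms of
$\QSym$ in degree $r$, and $\Phi$ is injective.
\end{proof}

We have now both halves of the main result.

\begin{theorem}\label{main}
Let $L$ be a hereditary language on any finite set of colors. Over any field,
$H_L$ is a Hopf subalgebra of $\FQSym^D$ which is free as an algebra, and the
following dichotomy holds.
\begin{enumerate}
\item If $L$ is transparent, $H_L$ is isomorphic to a Hopf algebra of
decorated planar forests. It is cofree and self-dual, and its Hilbert series
determines it among the algebras of this kind.
\item If $L$ is opaque, the dual of $H_L$ contains a Hopf subalgebra
isomorphic to $\QSym$, with dilated degrees, and has infinite global
dimension. In particular, $H_L$ is not cofree, and is not isomorphic to its
dual, even as an algebra.
\end{enumerate}
\end{theorem}

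\begin{proof}
Only (2) remains to be proved. Proposition~\ref{wall} and Theorem~\ref{embed}
give the copy of $\QSym$. By (F1), a projective resolution of $\K$ over $A_L$
is also one over $\QSym$. But $\QSym$ is a polynomial ring in infinitely many
variables \cite{Haz}, so such a resolution cannot be finite. A free algebra,
on the other hand, has global dimension at most $1$.
\end{proof}

\begin{corollary}\label{onecolor}
For the Hopf algebra $H$ of a nontrivial $\mathcal H$-family of lattice
congruences, the following are equivalent:
\begin{enumerate}
\item $H$ is cofree;
\item $H$ is self-dual;
\item $H$ contains $\PBT$ or its mirror image;
\item $H$ is not contained in any $\DSym^{(k)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{chi}, two permutations differing by an exchange with label in
$L$ are not equivalent. So $H_L\subseteq H_{L'}$ iff $L\subseteq L'$. Thus (3)
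says that $L$ is transparent, and (4) says that $L$ is infinite. With one
color these conditions coincide, since only finitely many words avoid both
$\sL^p$ and $\sR^q$ as subwords.
\end{proof}

For example, the twist algebras are self-dual, while the algebra of sashes and
the $\DSym^{(k)}$, $k\ge2$, are not. The relation $\G_1\G_{12}=\G_{12}\G_1$ of
$\QSym$ gives an explicit relation of degree $3k$ in $\DQSym^{(k)}$. With $u$
as in \eqref{uk},
\begin{equation}\label{rel}
u\,y=y\,u,\qquad\text{where }\ y=u[\{1,\dots,k\}]\,u[\{k+1,\dots,2k\}],
\end{equation}
although $y$ is not a multiple of $u^2$.

\begin{corollary}
The Cambrian and permutree Hopf algebras are neither cofree nor self-dual.
\qed
\end{corollary}

For the Cambrian algebra, the wall $[1,3]2$ gives a relation of degree $9$ in
the dual. Dimensions cannot detect it, since this algebra has the same Hilbert
series as the self-dual algebra of two-colored binary trees.

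\section{The $k$-descent algebras and their subalgebras}

We return to a single color. A statistic of the $k$-descent pattern, such as
the peak set, need not come from a lattice congruence. To treat all such
statistics, we need a closer look at $\DSym^{(k)}$. The case $k=1$, in which
each $\SG_n$ is one class, is now allowed.

\subsection{A basis of forests}

An \emph{increasing forest} on $[1,n]$ is a rooted forest in which each vertex
is larger than its parent. The edge joining $i$ to its child $j$ has
\emph{length} $j-i$. Let $\mathcal F_k$ be the set of increasing forests whose
edges all have length less than $k$. Let $pq$ be the shifted concatenation of
two forests, and $p_{|S}$ the standardized forest induced on $S$. A nonempty
forest is \emph{indecomposable} if it is not the concatenation of two nonempty
forests.

Let $X_p$ be the sum of the $\F_\sigma$ over the permutations in which each
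vertex of $p$ precedes its parent. Foissy and Unterberger \cite{FU} showed
that increasing forests give in this way a basis of $\FQSym$. This basis is
compatible with all the $\DSym^{(k)}$ at once.

\begin{proposition}\label{forests}
The $X_p$ with $p\in\mathcal F_k$ form a basis of $\DSym^{(k)}$, and
\[
X_pX_q=X_{pq},\qquad
\Delta X_p=\sum_S X_{p_{|S}}\otimes X_{p_{|S^c}},
\]
where $S$ runs over the sets containing the children of each of their
vertices. In particular, the indecomposable forests of $\mathcal F_k$ index
free generators.
\end{proposition}

\begin{proof}
The product formula is immediate. The coproduct formula is the case $r=2$ of
\begin{equation}\label{evalX}
X_p\bigl(\sigma_1[S_1]\cdots\sigma_r[S_r]\bigr)=\prod_i X_{p_{|S_i}}(\sigma_i),
\end{equation}
which holds if no vertex lies in a later block than its parent; otherwise the
left-hand side is zero.

For $p\in\mathcal F_k$, the function $X_p$ is constant on $\equiv_k$ classes.
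There are $\prod_{j\le n}\min(j,k)$ such forests on $[1,n]$, which is the
number of classes \cite[Proposition~2.1]{NRT}. It remains to check
independence. A combination of the $X_p$ has the form
\[
f_0(\sigma')+\sum_{0<i<n}f_i(\sigma')\,{\bf 1}(n\text{ precedes }i),
\]
where $\sigma'=\sigma_{|[1,n-1]}$ and the $f_i$ are combinations of forests on
$[1,n-1]$. If it vanishes, moving $n$ from the last position to the first
shows that every $f_i$ vanishes. We conclude by induction on $n$.
\end{proof}

\subsection{Primitive elements of the dual}

Let $(Y_p)$ be the dual basis of $\DQSym^{(k)}$. The $Y_p$ with $p$
indecomposable span the Lie algebra $P_k$ of primitive elements. For $k\ge2$,
the projection onto $\DQSym^{(k-1)}$ gives an exact sequence of Lie algebras
\begin{equation}\label{exact}
0\longrightarrow B_k\longrightarrow P_k\longrightarrow P_{k-1}
\longrightarrow0,
\end{equation}
where $B_k$ is spanned by the indecomposable forests having an edge of length
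exactly $k-1$. The space $P_1$ has dimension $1$.

For $x,y\in P_k$, consider the usual pre-Lie product of a dendriform algebra,
\[
x\tr y=\sum_{(S,T),\ 1\in S}\bigl(x[S]\,y[T]-y[T]\,x[S]\bigr).
\]
It satisfies $[x,y]=x\tr y-y\tr x$. It is primitive, because a cut through $S$
or $T$ gives zero, and for a cut between $S$ and $T$ the two terms cancel.

\begin{theorem}\label{assoc}
The product $\tr$ is associative on $B_k$. Hence $P_k$ is obtained from a
one-dimensional Lie algebra by $k-1$ successive extensions, each of whose
kernels is an associative algebra with its commutator bracket.
\end{theorem}

\begin{proof}
The ideal $B_k$ is stable under $\tr$, since the projection onto
$\DQSym^{(k-1)}$ commutes with placements. Put
\[
\langle x,y,z\rangle=\sum_{\min S<\min T<\min U}
\bigl[\,[\,x[S],z[U]\,],\,y[T]\,\bigr],
\]
the commutators being taken for concatenation. By the Jacobi identity,
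\[
(x\tr y)\tr z-x\tr(y\tr z)=\langle x,y,z\rangle+\langle x,z,y\rangle .
\]
It suffices to show that each summand of $\langle x,y,z\rangle$ vanishes when
$x,y,z$ are basis elements of $B_k$.

Transport the three forests to $S$, $T$ and $U$. If an edge acquires length at
least $k$, then \eqref{evalX} shows that all the placements in the summand are
zero. Assume that this does not happen. Then an edge of length $k-1$ of the
second forest covers a set $W\subseteq T$ of $k$ consecutive integers, and one
of the third covers such a set $W'\subseteq U$.

Neither $S$ nor $U$ has values on both sides of $W$, since an indecomposable
forest would need an edge passing over $W$. Likewise, $T$ lies on one side of
$W'$. As $\min S<\min T$, the set $S$ is below $W$. If $U$ were below $W$,
then $W'$ would lie between $\min T$ and $W$, which is excluded. So $U$ is
above $W$. The letters of $S$ and $U$ then differ by more than $k$, and the
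inner commutator vanishes.
\end{proof}

\subsection{Arbitrary statistics of bounded width}

\begin{theorem}\label{window}
Let $\K$ have characteristic zero, and let $H$ be a cofree Hopf subalgebra of
$\DSym^{(k)}$. Then the image of $P_k$ in $H^*$ has dimension at most $1$. If
moreover $H$ is spanned by the class sums of an equivalence relation on each
$\SG_n$, then each $\SG_n$ is a single class.
\end{theorem}

\begin{proof}
The algebra $C=H^*$ is free. Two commuting homogeneous primitive elements of
$C$ generate a commutative Hopf subalgebra, which is free by (F2). It is
therefore a polynomial ring in at most one variable, and the two elements are
proportional. In particular,
\begin{itemize}
\item[$(*)$] a homogeneous primitive element of $C$ is zero if it commutes
with a nonzero one of smaller degree.
\end{itemize}

We show by induction on $k$ that every graded Lie morphism $\rho$ from $P_k$
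to the primitive elements of $C$ has rank at most $1$. This is clear for
$k=1$, and follows from \eqref{exact} if $\rho(B_k)=0$.

Otherwise, take a homogeneous $u\in B_k$ with $\rho(u)\ne0$. In the
associative algebra $B_k$, write $u^2=u\tr u$ and $x\circ y=x\tr y+y\tr x$. We
have
\[
[u,u^2]=0,\qquad [u,u\circ x]=[u^2,x].
\]
Applying $(*)$ twice, we get $\rho(u^2)=0$, and then $\rho(u\circ x)=0$ for
all $x\in B_k$. This holds for every such $u$.

Let $y\in P_k$ be homogeneous, and put $w=[y,u]\in B_k$. Suppose that
$\rho(w)\neq0$. Then $\rho$ kills both $u\circ B_k$ and $w\circ B_k$, hence
also
\[
[[w,u],u]=2\,w\circ u^2-u\circ(w\circ u).
\]
By $(*)$ we get $\rho([w,u])=0$, and then $\rho(w)=0$, a contradiction. So
$\rho(y)$ commutes with $\rho(u)$ and is proportional to it. This proves the
first statement.

For the second, let $n\ge2$ be minimal such that $\SG_n$ has several classes.
Write $e_j\in C$ for the class of the identity of $\SG_j$. The series
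$\sum_j\G_{12\cdots j}$ is group-like, so the homogeneous components of
$\log\sum_je_j$ are images of elements of $P_k$. The element $e_1^j$ is the
sum of the classes of all the permutations of $\SG_j$. Hence $e_j=e_1^j/j!$
for $j<n$, and the components of degrees $1$ and $n$ of the logarithm are
\[
e_1\qquad\text{and}\qquad e_n-\frac{e_1^n}{n!}.
\]
Both are nonzero, since $e_1^n$ involves at least two classes. This
contradicts the first statement.
\end{proof}

\section{Other congruences}

Theorem~\ref{main} says that $H_L$ is cofree iff the first letter, or the last
letter, is constant on all classes. One might hope that this criterion holds
for all nontrivial congruences. With two colors it does not.

\begin{proposition}
Color the values black or white, and allow two adjacent white letters to be
exchanged whenever some black value lies between their values. The class sums
span a cofree Hopf subalgebra $H$ of $\FQSym^D$, although neither the first
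nor the last letter is constant on classes.
\end{proposition}

\begin{proof}
Lemma~\ref{compat} holds with the same proof, so $H$ is a Hopf subalgebra. If
$2$ is black and $1,3$ are white, then $213\equiv231$ and $132\equiv312$.

Let $f_1,\dots,f_r\in H$ be homogeneous and primitive, of total degree $n$.
Cut $[1,n]$ into consecutive intervals $I_1,\dots,I_r$ of sizes $\deg f_j$.
Set $\varphi(\sigma)=1$ if, for $i<j$, every $x\in I_i$ precedes every
$y\in I_j$, except possibly when $x$ and $y$ are white and
$I_i\cup\dots\cup I_j$ contains a black value. Set $\varphi(\sigma)=0$
otherwise. This function is constant on classes, so
$h(\sigma)=\varphi(\sigma)\,(f_1\cdots f_r)(\sigma)$ defines an element of
$H$.

Evaluate $h$ on $\G_{\alpha_1}\cdots\G_{\alpha_r}$, with all $\alpha_i$
nonempty. Group the placements according to which interval receives each
position. On a group, $\varphi$ is constant, and $f_1\cdots f_r$ sums to
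$\prod_jf_j(\G_{\alpha_{1j}}\cdots\G_{\alpha_{rj}})$, where $\alpha_{ij}$ is
the standardized part of $\alpha_i$ sent to $I_j$. As the $f_j$ are primitive,
this vanishes unless each $I_j$ is filled by a single $\alpha_i$.

The placement then lists the intervals one after another. If $\varphi=1$, it
lists them in increasing order. Indeed, if $I_j$ came before $I_i$ with $i<j$,
both would be white, and some intermediate interval would contain a black
value. That value would have to follow $I_i$ and precede $I_j$. Therefore
$h(\G_{\alpha_1}\cdots\G_{\alpha_r})=\prod_jf_j(\alpha_j)$.

Let $M$ be the augmentation ideal of $H^*$. The primitive elements of $H$ form
the dual of $M/M^2$. The forms $h$ vanish on $M^{r+1}$, and show that the
surjection $(M/M^2)^{\otimes r}\to M^r/M^{r+1}$ is injective for all $r$. So
$H^*$ is free.
\end{proof}

Two questions are not settled here. We do not know whether a nontrivial
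example of this kind exists with a single color; in characteristic zero,
Theorem~\ref{window} excludes the statistics of bounded width. Nor do we know
the exact degree of the first relation of $\DQSym^{(k)}$ for $k\ge3$. It is
larger than $k$, since $\DQSym^{(k)}$ agrees with $\FQSym$ up to that degree,
and it is at most $3k$ by \eqref{rel}.

\end{document}
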